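\documentclass{amsart}
\usepackage{amscd}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{fact}[prop]{Fact}
\newtheorem{deff}{Definition}

\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\Fbar}{\overline{\mathbb{F}}_p}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\XX}{\mathcal{X}}
\newcommand{\YY}{\mathcal{Y}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Per}{\operatorname{Per}}
\newcommand{\Aut}{\operatorname{Aut}}

\begin{document}

\title{Dense orbits of triangular maps in characteristic $p$.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $k$ be an algebraically closed field of characteristic $p$ that is not algebraic over $\Fp$. Ghioca and Saleh conjectured that a dominant rational self-map of a variety over $k$ has a Zariski-dense orbit unless it has a nonconstant invariant function, or some iterate has a Frobenius quotient whose dimension exceeds the transcendence degree of $k$. We prove this conjecture in every dimension for triangular maps, those that preserve a tower of fibrations by curves. Nothing is assumed about degrees, separability, ramification, or fields of definition. In particular, the conjecture holds for all dominant maps $(f_1(x_1), f_2(x_1,x_2), \ldots, f_N(x_1,\ldots,x_N))$ with rational $f_i$, and for all surjective endomorphisms of $(\PP^1)^N$. The main step applies Hilbert's irreducibility theorem over an infinite extension built from a whole backward orbit on the base.
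\end{abstract}

\maketitle

\section{Introduction}

\subsection{The problem and its history.}

Let $f$ be a dominant rational self-map of a variety $X$ over an algebraically closed field $k$. In characteristic zero, the Zariski dense orbit conjecture predicts that some point of $X(k)$ has a well-defined Zariski-dense orbit unless $f$ has a nonconstant invariant rational function. It grew out of a conjecture of Zhang \cite{zhang} and was formulated by Medvedev and Scanlon \cite{MS} and by Amerik, Bogomolov, and Rovinsky \cite{ABR}. Amerik and Campana proved it for uncountable $k$ in \cite{AC}. When $k$ is countable, so is $X(k)$, and countably many invariant subvarieties could conceivably cover it.

In characteristic $p$ more things go wrong. Over $\Fbar$ every orbit is finite. Over a larger field, of transcendence degree $e$ over $\Fp$, let $\Phi_Q$ be the map that raises all coordinates to the power $Q$, where $Q>1$ is a power of $p$. Every point of $\Aff^{e+1}(k)$ lies on a hypersurface defined over $\Fp$, and its $\Phi_Q$-orbit never leaves that hypersurface. Ghioca and Saleh \cite{GS1, GS2} conjectured that there is no further obstruction: when $e \geq 1$, at least one of the following should hold.
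\begin{itemize}
\item[(A)] Some point of $X(k)$ has a well-defined Zariski-dense orbit.
\item[(B)] There is a nonconstant $\varphi \in k(X)$ with $\varphi \circ f = \varphi$.
\item[(C)] $e$ is finite, and there are $m \geq 1$, a power $Q>1$ of $p$, and a dominant rational map $\chi : X \dashrightarrow \Aff^{e+1}$ with $\chi \circ f^m = \Phi_Q \circ \chi$.
\end{itemize}
They allow the target in (C) to be any variety of dimension greater than $e$ over a finite field. Composing with $e+1$ algebraically independent functions defined over that finite field gives the form above.

Ghioca and Saleh proved their conjecture for regular self-maps of tori \cite{GS1} and of split semiabelian varieties defined over $\Fbar$ \cite{GS2}, and for group endomorphisms of $\mathbb{G}_a^N$ defined over $\Fbar$ \cite{GS3}. Xie \cite{xiep} proved it when $k$ has transcendence degree at least $\dim X$ over a field of definition of $(X,f)$, for automorphisms of projective surfaces, and for endomorphisms of smooth projective varieties whose first dynamical degree exceeds all the others. In characteristic zero, several results concern maps built one variable at a time: coordinatewise polynomial maps \cite{MS}, endomorphisms of $(\PP^1)^N$ (Tucker and Xie, Appendix B of \cite{xie0}), skew-linear extensions \cite{GX}, and a class of triangular rational maps \cite{JSXZ}.

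In this paper we prove the conjecture of Ghioca and Saleh for \emph{every} map that is built one variable at a time, in every dimension and for every $e \geq 1$ (Theorem \ref{main}). We obtain (A) in its strong form: if (B) and (C) both fail, then every dense open subset of $X$ contains an entire dense orbit. The conjecture for arbitrary maps is not settled here.

The usual tool in characteristic zero is $p$-adic analytic interpolation of orbits. Among other things, it bounds the number of components of the orbit closures that start in a suitable disc. It is not available in characteristic $p$, where periodic subvarieties behave quite differently. For example, let $g(x) = x + x^p$, so that the $p^i$th iterate of $g$ is $x + x^{p^{p^i}}$. If $a \in \Fbar$ has degree $p^j$ over $\Fp$, the line $y = ax$ has period exactly $p^j$ under the \'etale map $(g,g)$, and all these lines pass through one fixed point. Our argument needs no bound on periods and no classification of invariant subvarieties.

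\subsection{Triangular maps, and two borrowed facts.}

\textbf{From here on, $k$ is algebraically closed of characteristic $p>0$, and its transcendence degree $e$ over $\Fp$ is at least $1$, possibly infinite.} Varieties are integral and separated, and ``dense'' means Zariski-dense. For a dominant rational self-map $f$ of $X$, we write $\sigma$ for the endomorphism $\varphi \mapsto \varphi \circ f$ of $k(X)$.

\begin{deff}
A dominant rational self-map $f$ of an $N$-dimensional variety $X$ is \emph{triangular} if there are fields
$$k = E_0 \subset E_1 \subset \cdots \subset E_N = k(X)$$
such that $\sigma(E_i) \subset E_i$ and $E_i$ has transcendence degree $i$ over $k$.
\end{deff}

Geometrically, $f$ descends along a tower $X = X_N \dashrightarrow \cdots \dashrightarrow X_0$ with $\dim X_i = i$. The relative algebraic closure of $E_i$ in $k(X)$ is again stable under $\sigma$, so \textbf{we always take each $E_i$ to be algebraically closed in $k(X)$.}

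Apart from standard algebraic geometry, we use two results. The first is due to Hrushovski, and Varshavsky gave a geometric proof.

\begin{fact} (\cite{hru, var}) \label{hrufact}
Let $X$ be a variety over $\Fbar$, let $U \subset X$ be a dense open subset, and let $f: U \rightarrow X$ be a dominant morphism, all defined over one finite field. Then there is $z \in U(\Fbar)$ such that $f(z)$ is the image of $z$ under a power of the Frobenius of that field.
\end{fact}

The Frobenius preserves $U$ and commutes with $f$. So this $z$ is periodic, and its whole cycle lies in $U$.

Recall that a field $L$ is \emph{Hilbertian} if, for any finitely many irreducible separable polynomials $P_i(S,T) \in L(S)[T]$, there are infinitely many $s \in L$ for which all the $P_i(s,T)$ are defined and irreducible over $L$.

\begin{fact} (Theorems 13.4.2 and 13.9.1 in \cite{FJ}) \label{hilbfact}
\begin{enumerate}
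\item Every finitely generated transcendental extension of $\Fp$ is Hilbertian.
\item (Weissauer \cite{wei}) If $K$ is Hilbertian and $K_\infty$ is a Galois extension of $K$, possibly infinite, then every proper finite separable extension of $K_\infty$ is Hilbertian.
\end{enumerate}
\end{fact}

\subsection{Plan of the proof}

Section \ref{discs} sets up residue discs around a periodic point of a reduction of $f$. Using Fact \ref{hrufact} to find such discs is Amerik's idea \cite{amerik}. Every point of a disc has a distinguished backward orbit, and Theorem \ref{recur} says that this backward orbit lies in the closure of the forward orbit, even when $f$ is inseparable. Section \ref{frob} translates (B) and (C) into statements about fields.

Section \ref{climb} does the real work. It lifts a dense orbit along one fibration by curves. When the maps between fibers are not generically injective, we fix the whole backward orbit on the base first, and only then choose the point of the fiber, by Hilbert irreducibility over the resulting infinite extension. This produces two backward orbits that merge, and a proper subvariety has no room for both. A related selection of a starting point by arithmetic and local conditions is made in characteristic zero in Section 3.3 of \cite{hk}.

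When the maps between fibers are generically injective, we show that an infinite supply of periodic hypersurfaces produces a function on which an iterate of $f$ acts trivially or by Frobenius. This is in the spirit of the description of the fieldlike equations $\sigma(x) = f(x)$ by Chatzidakis and Hrushovski \cite{CH}, and of the theorems on invariant hypersurfaces in \cite{BRS, cantat}, but we prove what we need directly. Section \ref{tower} assembles the steps and draws some consequences.

\section{Discs and a recurrence theorem.}
\label{discs}

\subsection{Maps that are \'etale up to Frobenius.}

\begin{deff}
A morphism of separated schemes of finite type over a Noetherian ring is \emph{$p$-\'etale} if it is a finite composition of \'etale morphisms and finite universal homeomorphisms between such schemes.
\end{deff}

Such morphisms are quasi-finite. They are stable under composition, base change, and restriction to open subsets of the source. A finite field extension is a separable extension followed by a purely inseparable one, so every dominant rational map between varieties of the same dimension is $p$-\'etale on some dense open subset. Finally, a $p$-\'etale morphism over $k$ descends to a $p$-\'etale morphism over a finitely generated subring of $k$ (\cite{EGA}, 8.10.5 and 17.7.8).

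\subsection{Discs.}

Let $A \subset k$ be a finitely generated $\Fp$-algebra. Choose a homomorphism $A \rightarrow \Fbar$ and extend it to a place of $k$. This gives a valuation ring $O$ of $k$ that contains $A$ and has residue field $\kappa = \Fbar$. Since $k$ is algebraically closed, $O$ is strictly henselian. Since $e \geq 1$, its maximal ideal $\mm$ is not zero. It follows that every coset $a + \mm$ is infinite and generates $k$ as a field.

\begin{deff}
For a separated $A$-scheme $\XX$ of finite type and a point $z \in \XX(\kappa)$, the \emph{disc} $D(z)$ is the set of points of $\XX(O)$ that reduce to $z$. We view it as a subset of $\XX(k)$.
\end{deff}

All points here are taken over $A$. If $z$ lies in an open subscheme $\UU$, then so does $D(z)$, because $O$ is local.

\begin{lem} \label{bij}
A $p$-\'etale morphism $h$ of $A$-schemes maps $D(z)$ bijectively onto $D(h(z))$. It also induces a homeomorphism between the spectra of the strict henselizations at $z$ and at $h(z)$.
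\end{lem}

\begin{proof}
If $h$ is \'etale, the first claim is Hensel's lemma, and the map of strict henselizations is an isomorphism. Suppose that $h$ is a finite universal homeomorphism. It is bijective on points with values in the algebraically closed fields $k$ and $\kappa$, and then on $O$-points by the valuative criterion of properness. This gives the first claim. The map between the spectra of the strict henselizations is a base change of $h$, which gives the second.
\end{proof}

\subsection{Recurrence.}

Let $\UU$ be an open subscheme of $\XX$ and let $f : \UU \rightarrow \XX$ be $p$-\'etale. Write $U$ and $X$ for the base changes to $k$. Suppose that $z \in \UU(\kappa)$ is periodic, of period $m$, with its whole cycle in $\UU$. Extend its orbit periodically to a sequence $(z_n)_{n \in \ZZ}$ with $z_0 = z$.

By Lemma \ref{bij}, every $x \in D(z)$ belongs to a unique sequence $(x_n)_{n \in \ZZ}$ with
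$$x_0 = x, \qquad x_n \in D(z_n), \qquad f(x_n) = x_{n+1}.$$
We call it the \emph{two-sided orbit} of $x$. It lies in $U$.

\begin{thm} \label{recur}
For every $j \in \ZZ$, the closure $Y$ of $\{x_n : n \geq j\}$ in $X$ contains the whole two-sided orbit of $x$.
\end{thm}

\begin{proof}
By continuity, $f(Y \cap U) \subset Y$. Every finitely generated subfield of $k$ is the fraction field of a finitely generated subring of $O$. So we may enlarge $A$ inside $O$, which does not change the discs, until $Y$ is the base change of a closed subscheme $Y_0$ of the generic fiber of $\XX$. Let $\YY$ be the closure of $Y_0$ in $\XX$. Then $Y$ is the preimage of $\YY$ under $X \rightarrow \XX$, and $f(\YY \cap \UU) \subset \YY$.

Consider the Noetherian topological space
$$S := \coprod_{i \in \ZZ/m\ZZ} \Spec \OO^{\mathrm{sh}}_{\XX, z_i}.$$
By Lemma \ref{bij}, $f$ induces a homeomorphism $\tilde f$ of $S$. Let $Z \subset S$ be the preimage of $\YY$. It is closed, and $\tilde f(Z) \subset Z$. The descending chain of closed sets $\tilde f^{\,n}(Z)$ stabilizes and $\tilde f$ is bijective, so $\tilde f(Z) = Z$.

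Since $O$ is strictly henselian, $x_n : \Spec O \rightarrow \XX$ factors canonically through $\Spec \OO^{\mathrm{sh}}_{\XX, z_n}$. Let $s_n \in S$ be the image of the generic point of $\Spec O$. Then $\tilde f(s_n) = s_{n+1}$, and $x_n \in Y$ if and only if $s_n \in Z$. Since $s_j \in Z$, all the $s_n$ are in $Z$.
\end{proof}

We record two standard observations about orbits. By Theorem \ref{recur}, the second one applies to every point of $D(z)$.

\begin{lem} \label{orbits}
Let $U$ be an open subset of a variety $X$, let $f: U \rightarrow X$ be a morphism, and let $(x_n)_{n \geq 0}$ be an orbit in $U(k)$ with closure $Y$ in $X$.
\begin{enumerate}
\item If $Y = X$, then $\{x_{mn} : n \geq 0\}$ is dense in $X$ for every $m \geq 1$.
\item If $x_0$ lies in the closure of $\{x_n : n \geq 1\}$, then the generic points of the components of $Y$ lie in $U$ and form a single cycle of $f$.
\end{enumerate}
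\end{lem}

\begin{proof}
For (1), the orbit is covered by the images of $\{x_{mn} : n \geq 0\}$ under $f^0, \ldots, f^{m-1}$, and taking an image does not increase the dimension of the closure.

For (2), every component of $Y$ contains some $x_n$, so its generic point is in $U$. Call these generic points $\xi_1, \ldots, \xi_r$. By hypothesis $f(Y \cap U)$ is dense in $Y$, so $Y$ is the union of the closures of the $f(\xi_i)$. Hence $f$ permutes the $\xi_i$. The closure of one of the cycles contains $x_0$. It then contains every $x_n$, so it is all of $Y$.
\end{proof}

\section{Functions that move by Frobenius.}
\label{frob}

\begin{deff}
Let $E$ be a field containing $k$, with an endomorphism $\sigma$ that is the identity on $k$. For a power $q \geq 1$ of $p$, let
$$\Per_q(E) = \Per_q(E,\sigma) := \{ \varphi \in E : \sigma^m(\varphi) = \varphi^{q^m} \mbox{ for some } m \geq 1 \}.$$
\end{deff}

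Extend $\sigma$ to the perfect closure of $E$, and put $\theta(\varphi) := \sigma(\varphi)^{1/q}$. Then $\theta$ is a field endomorphism, and $\Per_q(E)$ is the subfield of $\theta$-periodic elements of $E$. Note that $\Per_{q^m}(E,\sigma^m) = \Per_q(E,\sigma)$.

\begin{lem} \label{descent}
Let $k \subset F \subset E$ with $\sigma(F) \subset F$. If $\varphi \in \Per_q(E)$ is algebraic over $F$, then it is algebraic over $\Per_q(F)$.
\end{lem}

\begin{proof}
Suppose that $\theta^m(\varphi) = \varphi$, and let $H$ be the monic minimal polynomial of $\varphi$ over the perfect closure of $F$. Applying $\theta^m$ to its coefficients gives a monic polynomial of the same degree, over the same field, that vanishes at $\varphi$. So the coefficients of $H$ are fixed by $\theta^m$. For large $i$, the polynomial $H^{p^i}$ has coefficients in $\Per_q(F)$.
\end{proof}

\begin{lem} \label{indep}
If $q>1$, then elements of $\Per_q(E)$ that are algebraically independent over $\Fp$ are algebraically independent over $k$.
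\end{lem}

\begin{proof}
Otherwise, take a shortest relation $\sum c_i \mu_i = 0$ between distinct monomials $\mu_i$ in these elements, with $c_i \in k$ and $c_1 = 1$. Some $\theta^m$ fixes all the $\mu_i$. Applying it and subtracting gives a shorter relation, so $c_i^{1/q^m} = c_i$ for all $i$. Thus the $c_i$ are algebraic over $\Fp$, a contradiction.
\end{proof}

\begin{cor} \label{BC}
Let $f$ be a dominant rational self-map of $X$. If (B) fails, then $\Per_1(k(X)) = k$. If (C) fails, then for every $q>1$ the transcendence degree of $\Per_q(k(X))$ over $\Fp$ is at most $e$.
\end{cor}

\begin{proof}
If $\sigma^m(\varphi) = \varphi$, the elementary symmetric functions of $\varphi, \sigma(\varphi), \ldots, \sigma^{m-1}(\varphi)$ are invariant. When (B) fails they lie in $k$, and then so does $\varphi$. If $e$ is finite and $e+1$ elements of $\Per_q(k(X))$ are algebraically independent over $\Fp$, then by Lemma \ref{indep} they are the coordinates of a map $\chi$ as in (C). If $e$ is infinite, Lemma \ref{indep} bounds the transcendence degree by $\dim X$.
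\end{proof}

\section{Climbing one step}
\label{climb}

\subsection{The setting.} \label{setting}

A \emph{step} is a dominant morphism $\pi : X \rightarrow B$ of affine varieties, with dominant rational self-maps $f$ of $X$ and $g$ of $B$, such that $\pi \circ f = g \circ \pi$, $\dim X = \dim B + 1$, and $F := k(B)$ is algebraically closed in $E := k(X)$. The base $B$ may be a point.

\begin{deff}
A step is \emph{collapsing} if the finite extension $E / F\sigma(E)$ is not purely inseparable. It is a \emph{Frobenius step} if it is not collapsing and, for some $q>1$, some element of $\Per_q(E)$ is transcendental over $F$.
\end{deff}

We choose a function $u \in E$ transcendental over $F$. For a Frobenius step, we fix $q$ as in the definition and take $u \in \Per_q(E)$. In that case we also fix a transcendence basis $\varphi_1, \ldots, \varphi_r$ of $\Per_q(F)$ over $\Fp$, which is finite by Lemma \ref{indep}.

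Every sufficiently small dense open $V \subset B$ has the following properties.
\begin{itemize}
\item[(V1)] The map $g$ is defined and $p$-\'etale on $V$.
\item[(V2)] For $b \in V(k)$, the fiber $X_b := \pi^{-1}(b)$ is an irreducible curve.
\item[(V3)] For a Frobenius step, the $\varphi_i$ are regular on $V$.
\end{itemize}
Here (V2) holds because the generic fiber is geometrically irreducible (\cite{EGA}, 4.5.9 and 9.7.7). Given $V$, every sufficiently small dense open $U \subset \pi^{-1}(V)$ has the following properties.
\begin{itemize}
\item[(U1)] The maps $f : U \rightarrow X$ and $(\pi,u) : U \rightarrow B \times \Aff^1$ are defined and $p$-\'etale.
\item[(U2)] For a collapsing step, every $x \in U(k)$ has a \emph{sibling}: a point $x' \neq x$ in the domain of $f$ with $\pi(x') = \pi(x)$ and $f(x') = f(x)$.
\end{itemize}
To see (U2), note that the image of $(\pi,f) : X \dashrightarrow B \times X$ has function field $F\sigma(E)$. So this map has separable degree at least $2$ onto its image.

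\textbf{Throughout this section, we fix such $U$ and $V$, and we assume the following.} The commutative square
\begin{equation*}\begin{CD}
U @>f>> X\\
@V{\pi}VV @VV{\pi}V\\
V @>g>> B
\end{CD}\end{equation*}
and the function $u$ have models over a ring $A \subset O$ as in Section \ref{discs}, in which $f$, $g$, and $(\pi,u)$ are still $p$-\'etale. We are given a periodic $\kappa$-point $z$ whose cycle lies in the model of $U$. Finally, we are given a point $b \in D(\pi(z))$ whose forward orbit is dense in $B$.

Let $(b_n)_{n \in \ZZ}$ be the two-sided orbit of $b$, and put $D_b := D(z) \cap X_b$. Our goal is to find a point of $D_b$ with dense orbit. Choose $a \in O$ that reduces to $u(z)$. By Lemma \ref{bij},
\begin{equation} \label{coord}
u : D_b \longrightarrow a + \mm \quad \mbox{is a bijection.}
\end{equation}
By uniqueness of two-sided orbits, every $x \in D_b$ satisfies $\pi(x_n) = b_n$ for all $n \in \ZZ$. We will often use that a proper closed subset of $X$ has dimension at most $\dim B$, and so has finite generic fiber over $B$.

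\begin{lem} \label{multisection}
Suppose that the closure $Y$ of the forward orbit of $x \in D_b$ is not $X$. Then the generic points of the components of $Y$ are closed points of the generic fiber of $\pi$. They lie in $U$ and form a single cycle of $f$.
\end{lem}

\begin{proof}
The last sentence follows from Theorem \ref{recur} and Lemma \ref{orbits}(2). Since the orbit of $b$ is dense, some point of this cycle lies over the generic point of $B$. That point is fixed by $g$, so the whole cycle lies over it. The generic fiber is an irreducible curve and $Y \neq X$, so the points of the cycle are closed in it.
\end{proof}

\subsection{Collapsing steps.}

The next lemma says that inside a proper subvariety, two orbits over $(b_n)$ cannot merge. The degree and the period of the subvariety play no role.

\begin{lem} \label{nomerge}
Let $Y \neq X$ be closed. Let $(x_n)_{n \in \ZZ}$ and $(x'_n)_{n \in \ZZ}$ be sequences of $k$-points of $Y \cap U$ such that
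$$f(x_n) = x_{n+1}, \qquad f(x'_n) = x'_{n+1}, \qquad \pi(x_n) = \pi(x'_n) = b_n$$
for all $n$. If $x_0 = x'_0$, then $x_{-1} = x'_{-1}$.
\end{lem}

\begin{proof}
Suppose not. Let $\Delta \subset X \times X$ be the diagonal, and put $w_n := (x_n, x'_n)$. Then $w_n \in \Delta$ exactly when $n \geq 0$.

Let $W_j$ be the closure of $\{w_n : n \leq j\}$. These sets shrink as $j$ decreases, so there are $j_0 < 0$ and a closed set $W \subset Y \times_B Y$ such that $W_j = W$ for all $j \leq j_0$. By continuity, $f \times f$ maps $W_j \cap (U \times U)$ into $W_{j+1}$. Hence it maps $W \cap (U \times U)$ into $W$, and so $w_n \in W$ for every $n \in \ZZ$.

In particular, the image of $W \cap \Delta$ in $B$ contains the forward orbit of $b$. So some component $Z$ of $W \cap \Delta$ dominates $B$. Let $W'$ be a component of $W$ that contains $Z$. It dominates $B$, and the generic fiber of $Y \times_B Y \rightarrow B$ is finite, so $\dim W' = \dim B \leq \dim Z$. Therefore $W' = Z \subset \Delta$. But $\{w_n : n \leq j_0\}$ is dense in $W$, so it meets $W'$, and it is disjoint from $\Delta$. This is a contradiction.
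\end{proof}

To make two orbits merge, we will move $x_{-1}$ by a field automorphism that fixes $x_0$ and every $b_n$. The next lemma provides enough automorphisms.

\begin{lem} \label{bigfield}
Let $K \subset k$ be a finitely generated transcendental extension of $\Fp$ that contains $A$ and the coordinates of $b_{-1}$, and let $\overline K$ be its algebraic closure in $k$. There is a Hilbertian field $L$ with $K \subset L \subset \overline K$ such that $\Aut(\overline K / L)$ fixes $b_n$ for every $n \in \ZZ$.
\end{lem}

\begin{proof}
The points $b_n$ with $n \geq -1$ are rational over $K$. The others are algebraic over $K$, since $g$ is quasi-finite on $V$. Let $d$ bound the sizes of the fibers of $g : V(k) \rightarrow B(k)$, and identify $G := \Aut(\overline K/K)$ with the Galois group of the separable closure $K^s$.

The map $g$ sends the orbit $G b_{n-1}$ to the orbit $G b_n$. This makes $\coprod_{n \leq -1} G b_n$ into a tree with root $b_{-1}$, on which $G$ acts and in which each vertex has at most $d$ children. Let $K_\infty \subset K^s$ be the fixed field of the kernel of this action. It is Galois over $K$. No prime greater than $d$ divides the order of the automorphism group of a finite truncation of the rooted tree. So no such prime divides the degree of a finite subextension of $K_\infty / K$.

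On the other hand, $K$ carries a discrete valuation. For a prime $\ell > \max(d,p)$, an $\ell$th root of a uniformizer generates a separable extension of $K$ of degree $\ell$. Thus $K_\infty \neq K^s$. By Fact \ref{hilbfact}, any proper finite separable extension $L$ of $K_\infty$ will do.
\end{proof}

\begin{prop} \label{collapse}
If the step is collapsing, then some $x \in D_b$ has a dense orbit.
\end{prop}

\begin{proof}
Let $C$ be $X_{b_{-1}} \cap U \cap f^{-1}(U)$ with its reduced structure. It contains $x_{-1}$ for every $x \in D_b$, so by (V2) it is an irreducible curve. By (U1), the function $w := u \circ f$ has finite fibers on $C$.

Choose a nonzero $t \in \mm$, which is necessarily transcendental over $\Fp$. Choose $K$ as in Lemma \ref{bigfield}, large enough to contain $a$, $t$, and a field of definition of $C$. Let $L$ be the field given by that lemma.

The separable closure of $L(w)$ in $L(C)$ is generated by a root of $P(w,T)$ for some irreducible separable $P(S,T) \in L(S)[T]$. The resulting rational map from $C$ to the plane curve $P=0$ is defined over $L$ and is purely inseparable, so it is bijective outside finite sets. Hence there is a finite set $\Sigma \subset L$ such that for $c \in L \smallsetminus \Sigma$:
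\begin{itemize}
\item the fiber $w^{-1}(c) \subset C(\overline K)$ is in $\Aut(\overline K/L)$-equivariant bijection with the set of roots of $P(c,T)$; and
\item every point of $w^{-1}(c)$ has a sibling in $C$.
\end{itemize}
For the second item, (U2) provides a sibling in $X_{b_{-1}}$. The set $X_{b_{-1}} \smallsetminus C$ is finite, and each of its points is a sibling of only finitely many points of $C$.

The polynomials $P(a+tS, T)$ and $P(a+t/S, T)$ are both irreducible and separable over $L(S)$. Since $L$ is Hilbertian, there is $s \in L^\times$ such that both stay irreducible at $S = s$, and neither $a+ts$ nor $a + t/s$ is in $\Sigma$. One of $s$ and $1/s$ lies in $O$. So we have found $c \in (L \smallsetminus \Sigma) \cap (a + \mm)$ such that $\Aut(\overline K/L)$ acts transitively on $w^{-1}(c)$.

By \eqref{coord} there is $x \in D_b$ with $u(x) = c$. By (U1), its two-sided orbit consists of $\overline K$-points. The point $x_{-1}$ lies in $w^{-1}(c)$. It has a sibling $x' \in C$, which lies in $w^{-1}(c)$ too. Choose $\tau \in \Aut(\overline K/L)$ with $\tau(x_{-1}) = x'$, and extend $\tau$ to an automorphism of $k$. Then $\tau$ preserves $U(k)$, commutes with $f$ and $\pi$, and fixes every $b_n$. Moreover,
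$$\tau(x_0) = f(\tau(x_{-1})) = f(x') = f(x_{-1}) = x_0.$$

Let $Y$ be the closure of the forward orbit of $x$. Since $\tau$ fixes that orbit pointwise, it preserves $Y(k)$. By Theorem \ref{recur}, $Y$ contains $x_n$ for all $n \in \ZZ$, so it also contains $x'_n := \tau(x_n)$. These two sequences both lie over $(b_n)$, agree at $n=0$, and differ at $n=-1$. By Lemma \ref{nomerge}, $Y = X$.
\end{proof}

\subsection{Frobenius steps.}

This is the one place where the size of $e$ matters.

\begin{prop} \label{frobstep}
Suppose that the step is a Frobenius step, and that $\Per_q(E)$ has transcendence degree at most $e$ over $\Fp$. Then some $x \in D_b$ has a dense orbit.
\end{prop}

\begin{proof}
Write $\varphi = (\varphi_1, \ldots, \varphi_r)$. The elements $\varphi_1, \ldots, \varphi_r, u$ of $\Per_q(E)$ are algebraically independent over $\Fp$, so $r < e$. Choose $m$ such that $\sigma^m$ raises each of them to the power $q^m$.

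We claim that the coordinates of $\varphi(b)$ are algebraically independent over $\Fp$. Indeed, if $H(\varphi(b)) = 0$ for a polynomial $H$ over $\Fp$, then
$$H(\varphi(b_{mn})) = H(\varphi(b))^{q^{mn}} = 0 \quad \mbox{for all } n \geq 0.$$
By Lemma \ref{orbits}(1), $H(\varphi) = 0$ in $F$, and so $H=0$.

Since $r<e$ and $a + \mm$ generates $k$, some $c \in a + \mm$ is transcendental over $\Fp(\varphi(b))$. Let $x \in D_b$ be the point with $u(x) = c$, and suppose that its orbit closure $Y$ is not $X$. Let $\xi$ be the generic point of a component of $Y$ that contains $x$. By Lemma \ref{multisection}, the residue field $k(\xi)$ is a finite extension of $F$, the orbit of $\xi$ lies in $U$, and after replacing $m$ by a multiple we have $f^m(\xi) = \xi$.

Now $f^m$ induces an endomorphism of $k(\xi)$. It extends $\sigma^m$ on $F$, and it raises the residue $\bar u$ of $u$ to the power $q^m$. By Lemma \ref{descent}, $\bar u$ is algebraic over $\Per_{q^m}(F,\sigma^m) = \Per_q(F)$, and hence over $\Fp(\varphi)$. So there is a nonzero polynomial $H$ over $\Fp$ such that the function $H(\varphi \circ \pi, u)$, which is regular on $U$, vanishes at $\xi$. It then vanishes at $x$, that is, $H(\varphi(b), c) = 0$. This contradicts the claim and the choice of $c$.
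\end{proof}

\subsection{All the other steps.}

\begin{prop} \label{other}
Suppose that the step is neither collapsing nor a Frobenius step, and that $\Per_1(E) = k$. Then some $x \in D_b$ has a dense orbit.
\end{prop}

\begin{proof}
Suppose that no point of $D_b$ has a dense orbit. We first show that the generic fiber of $\pi$ contains infinitely many cycles of $f$ that lie in $U$.

Let $Y$ be the orbit closure of a point of $D_b$. If $Y \cap D_b$ were infinite, $Y$ would contain the irreducible curve $X_b$. Since $f$ maps $X_{b_n} \cap U$ onto an infinite subset of the irreducible curve $X_{b_{n+1}}$, it would contain $X_{b_n}$ for all $n \geq 0$. This is impossible: $Y$ has finite fibers over a dense open subset of $B$, and that subset contains some $b_n$ with $n \geq 0$. So $Y \cap D_b$ is finite. Since $D_b$ is infinite, infinitely many different orbit closures occur, and Lemma \ref{multisection} gives the cycles.

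Next we turn $f$ into an automorphism of a function field. Let $\Omega$ be an algebraic closure of $E$, and let $\overline F$ be the algebraic closure of $F$ in $\Omega$. Since $E/\sigma(E)$ and $F/\sigma(F)$ are finite, $\sigma$ extends to an automorphism of $\Omega$, and $\sigma(\overline F) = \overline F$. The compositum $M := \overline F E$ is a function field in one variable over $\overline F$. Because the step is not collapsing, $M$ is purely inseparable over $\sigma(M) = \overline F \sigma(E)$, say of degree $q \geq 1$. For a function field in one variable over a perfect field, this forces $\sigma(M) = M^q$. So $\theta(\psi) := \sigma(\psi)^{1/q}$ is an automorphism of $M$ with $\theta(\overline F) = \overline F$, and it permutes the places of $M/\overline F$.

Every closed point $\xi$ of the generic fiber is the center of at least one such place, and of only finitely many. If the place with valuation ring $R$ has center $\xi \in U$, then the place with valuation ring
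$$\{\psi \in M : \sigma(\psi) \in R\} = \theta^{-1}(R)$$
has center $f(\xi)$. So $\theta$ permutes the finitely many places centered on any one of our cycles. Thus infinitely many places are $\theta$-periodic.

Let $P_0$ be one of them. The dimensions of the Riemann--Roch spaces $\mathcal{L}(nP_0)$ start at $1$, grow by at most $1$ at a time, and are unbounded. So for some $n$ we have $\mathcal{L}(nP_0) = \overline F + \overline F \psi_0$ with $\psi_0 \notin \overline F$. Choose $\theta$-periodic places $P_1$ and $P_2$, both different from $P_0$, at which $\psi_0$ takes different values. There is exactly one $\psi \in \mathcal{L}(nP_0)$ with $\psi(P_1) = 0$ and $\psi(P_2) = 1$. A power of $\theta$ that fixes $P_0$, $P_1$, and $P_2$ must fix $\psi$. Therefore $\psi \in \Per_q(\Omega)$ and $\psi \notin \overline F$.

By Lemma \ref{descent}, $\psi$ is algebraic over $\Per_q(E)$. So some element of $\Per_q(E)$ is transcendental over $F$. If $q>1$, the step is a Frobenius step. If $q=1$, then $\Per_1(E) \neq k$. Both are excluded by hypothesis.
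\end{proof}

\section{Dense orbits for triangular maps}
\label{tower}

It remains to choose the open sets and the discs compatibly along the whole tower.

\begin{thm} \label{main}
Let $k$ be an algebraically closed field of characteristic $p$ that is not algebraic over $\Fp$, and let $f$ be a triangular self-map of a variety $X$ over $k$. The following are equivalent:
\begin{itemize}
\item every dense open subset of $X$ contains a well-defined, Zariski-dense forward orbit of a point of $X(k)$;
\item neither (B) nor (C) holds.
\end{itemize}
In particular, $f$ satisfies the conjecture of Ghioca and Saleh. Furthermore, both statements are true if none of the extensions $E_i / E_{i-1}\sigma(E_i)$ is purely inseparable.
\end{thm}

\begin{proof}
If (B) holds, an orbit inside the domain of $\varphi$ lies in one fiber of $\varphi$, so it is not dense. If (C) holds, consider an orbit $(x_n)$ inside the domain of $\chi$. Some nonzero polynomial $H$ over $\Fp$ vanishes at $\chi(x_0)$. Then $H \circ \chi$ vanishes at every $x_{mn}$, and the orbit is not dense by Lemma \ref{orbits}(1). So the first statement implies the second. This did not use that $f$ is triangular.

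For the converse, fix a dense open subset of $X$. Choose affine models $X_i$ of the fields $E_i$ with increasing coordinate rings. We get morphisms $\pi_i : X_i \rightarrow X_{i-1}$ and rational self-maps $f_i$ of $X_i$, and each $\pi_i$ is a step. For each step, choose the functions described in Section \ref{setting}, writing $u_i$ for the function $u$.

Next choose dense open sets $U_i \subset X_i$ for $i = 0, 1, \ldots, N$, in this order. For $i > 0$ we require that $\pi_i(U_i) \subset U_{i-1}$ and that $U_i$ satisfy (U1) and (U2) for the step $\pi_i$. For $i<N$ we require that $U_i$ satisfy (V1)--(V3) for the step $\pi_{i+1}$. We take $U_N$ so small that the birational map from $X_N$ to $X$ identifies it with an open subset of the given one.

Choose a finitely generated subring $A \subset k$ over which the $X_i$, $U_i$, $\pi_i$, $f_i$, and $u_i$ have models satisfying the same relations, with all $f_i$ and $(\pi_i,u_i)$ still $p$-\'etale. After inverting one element of $A$, all geometric fibers of the model of $X_N$ are irreducible and meet the model of $U_N$. Choose $O \supset A$ as in Section \ref{discs}. The reduction of $f_N$ to $\kappa$ is quasi-finite, hence dominant. Fact \ref{hrufact}, applied to the reduced special fiber, gives a periodic $\kappa$-point $z^{(N)}$ whose cycle lies in the model of $U_N$. Its image $z^{(i)}$ at level $i$ is periodic, with cycle in the model of $U_i$.

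We show by induction on $i$ that $D(z^{(i)})$ contains a point with dense orbit in $X_i$. For $i=0$ the variety is a point. Given such a point $b$ at level $i-1$, we are in the setting of Section \ref{setting}. Since (B) and (C) fail and $E_i \subset k(X)$, Corollary \ref{BC} shows that $\Per_1(E_i) = k$ and that $\Per_q(E_i)$ has transcendence degree at most $e$ for all $q>1$. So one of Propositions \ref{collapse}, \ref{frobstep}, and \ref{other} applies, and gives the point at level $i$. At level $N$, the orbit stays in $U_N$, as required.

Finally, if every step is collapsing, the induction uses only Proposition \ref{collapse}, which assumes nothing about (B) or (C).
\end{proof}

The last sentence of the theorem is easy to check in coordinates.

\begin{cor} \label{explicit}
Let $f = (f_1, \ldots, f_N)$, where $f_i \in k(x_1, \ldots, x_i)$ depends on $x_i$. Then $f$ satisfies the conjecture of Ghioca and Saleh. Moreover, $f$ has a dense orbit in $\Aff^N(k)$ provided that no $f_i$ has the form
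$$\frac{\alpha x_i^q + \beta}{\gamma x_i^q + \delta}$$
with $\alpha, \beta, \gamma, \delta \in k(x_1, \ldots, x_{i-1})$ and $q \in \{1, p, p^2, \ldots\}$.
\end{cor}

\begin{proof}
Take $E_i = k(x_1, \ldots, x_i)$. Then $E_{i-1}\sigma(E_i) = E_{i-1}(f_i)$. The field $E_i$ is purely inseparable over this one exactly when $E_{i-1}(f_i) = E_{i-1}(x_i^q)$ for some $q$, that is, when $f_i$ has the displayed form.
\end{proof}

We may also pass to iterates and to finite quotients.

\begin{cor} \label{quotients}
Let $f$ be a dominant rational self-map of $X$. Suppose that there are a triangular self-map $f'$ of a variety $X'$ of the same dimension, a dominant rational map $\rho : X' \dashrightarrow X$, and $m \geq 1$ with $\rho \circ f' = f^m \circ \rho$. Then the equivalence in Theorem \ref{main} holds for $f$.
\end{cor}

\begin{proof}
Suppose that (B) and (C) fail for $f$. They fail for all its iterates: for (C) by definition, and for (B) by Corollary \ref{BC}. The extension $k(X')/k(X)$ is algebraic, so Lemma \ref{descent} and Corollary \ref{BC}, applied to the iterates of $f'$ and $f^m$, show that they fail for $f'$ too.

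Let $U \subset X$ be a dense open set on which $f$ is defined. Let $U'$ be the dense open set of points $x'$ in the domain of $\rho$ for which $\rho(x'), f(\rho(x')), \ldots, f^{m-1}(\rho(x'))$ all lie in $U$. By Theorem \ref{main}, some point $x'$ has a dense $f'$-orbit inside $U'$. Then $\rho(x')$ has a dense $f$-orbit inside $U$.
\end{proof}

This covers every surjective endomorphism of $(\PP^1)^N$, since some iterate of it acts coordinatewise. It also covers the endomorphism of $\PP^N = \operatorname{Sym}^N \PP^1$ induced by any nonconstant rational function. We end with a consequence for maps that need not be triangular at all.

\begin{cor} \label{products}
Let $g$ be any dominant rational self-map of a variety $B$, and let $b \in B(k)$ have a well-defined dense orbit. Let $h$ be an endomorphism of a smooth projective curve $C$, of separable degree at least $2$. Then for some $y \in C(k)$, the orbit of $(b,y)$ under $g \times h$ is dense in $B \times C$.
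\end{cor}

\begin{proof}
Let $r > \dim B$. The map $h \times \cdots \times h$ on $C^r$ is triangular, and all its steps are collapsing. By Theorem \ref{main}, some $(y_1, \ldots, y_r)$ has a dense orbit in $C^r$. Suppose that for every $i$ the orbit closure $Y_i$ of $(b,y_i)$ is a proper subset of $B \times C$.

The closures of the tails of the orbit of $(b, y_1, \ldots, y_r)$ form a descending chain, which stabilizes at some $Z \subset B \times C^r$. By Lemma \ref{orbits}(2), the generic points of $Z$ form a single cycle. One component of $Z$ dominates $B$, so all of them do. Since $Z \subset Y_1 \times_B \cdots \times_B Y_r$, its generic fiber over $B$ is finite. Hence $\dim Z = \dim B < r$. But the projection of $Z$ is dense in $C^r$, a contradiction.
\end{proof}

\begin{thebibliography}{99}

\bibitem{amerik} E.~Amerik. Existence of non-preperiodic algebraic points for a rational self-map of infinite order. \emph{Math. Res. Lett.}, 18:251--256, 2011.

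\bibitem{ABR} E.~Amerik, F.~Bogomolov, and M.~Rovinsky. Remarks on endomorphisms and rational points. \emph{Compos. Math.}, 147:1819--1842, 2011.

\bibitem{AC} E.~Amerik and F.~Campana. Fibrations m\'eromorphes sur certaines vari\'et\'es \`a fibr\'e canonique trivial. \emph{Pure Appl. Math. Q.}, 4:509--545, 2008.

\bibitem{BRS} J.~Bell, D.~Rogalski, and S.~Sierra. The Dixmier--Moeglin equivalence for twisted homogeneous coordinate rings. \emph{Israel J. Math.}, 180:461--507, 2010.

\bibitem{cantat} S.~Cantat. Invariant hypersurfaces of endomorphisms. \emph{Int. Math. Res. Not.}, 2010.

\bibitem{CH} Z.~Chatzidakis and E.~Hrushovski. Model theory of difference fields. \emph{Trans. Amer. Math. Soc.}, 351:2997--3071, 1999.

\bibitem{FJ} M.~Fried and M.~Jarden. \emph{Field arithmetic}. Springer, third edition, 2008.

\bibitem{GS1} D.~Ghioca and S.~Saleh. Zariski dense orbits for regular self-maps of tori in positive characteristic. \emph{New York J. Math.}, 27, 2021.

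\bibitem{GS2} D.~Ghioca and S.~Saleh. Zariski dense orbits for regular self-maps of split semiabelian varieties in positive characteristic. arXiv:2108.06732.

\bibitem{GS3} D.~Ghioca and S.~Saleh. Zariski dense orbits for endomorphisms of a power of the additive group scheme defined over finite fields. arXiv:2202.13497.

\bibitem{GX} D.~Ghioca and J.~Xie. Algebraic dynamics of skew-linear self-maps. arXiv:1803.03931.

\bibitem{EGA} A.~Grothendieck. \'El\'ements de g\'eom\'etrie alg\'ebrique IV. \emph{Publ. Math. IH\'ES}, 20, 24, 28, 32, 1964--1967.

\bibitem{hru} E.~Hrushovski. The elementary theory of the Frobenius automorphisms. arXiv:math/0406514.

\bibitem{JSXZ} J.~Jia, T.~Shibata, J.~Xie, and D.-Q.~Zhang. Endomorphisms of quasi-projective varieties -- towards Zariski dense orbit and Kawaguchi--Silverman conjectures. arXiv:2104.05339.

\bibitem{MS} A.~Medvedev and T.~Scanlon. Invariant varieties for polynomial dynamical systems. \emph{Ann. of Math. (2)}, 179:81--177, 2014.

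\bibitem{hk} \emph{Potential density for hyper-K\"ahler fourfolds}. Preprint, arXiv:2612.42794.

\bibitem{var} Y.~Varshavsky. Intersection of a correspondence with a graph of Frobenius. \emph{J. Algebraic Geom.}, 27:1--20, 2018.

\bibitem{wei} R.~Weissauer. Der Hilbertsche Irreduzibilit\"atssatz. \emph{J. Reine Angew. Math.}, 334:203--220, 1982.

\bibitem{xie0} J.~Xie. The existence of Zariski dense orbits for endomorphisms of projective surfaces (with an appendix in collaboration with T.~Tucker). arXiv:1905.07021.

\bibitem{xiep} J.~Xie. Remarks on algebraic dynamics in positive characteristic. arXiv:2107.03559.

\bibitem{zhang} S.-W.~Zhang. Distributions in algebraic dynamics. In \emph{Surveys in differential geometry}, volume X, pages 381--430. International Press, 2006.

\end{thebibliography}

\end{document}
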